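\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\too}{\longrightarrow}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Stability of the universal bundle]{A short proof of the stability of the
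universal principal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be an almost simple group and $X$ a smooth projective curve of genus at least
two, in any characteristic. Biswas, G\'omez and Hoffmann showed that, for each component
$\cM_G^d$ of the moduli stack of $G$--bundles, the universal bundle on
$X \times \cM_G^d$ is stable for every polarization. We prove this using infinitesimal
deformations and the Riemann--Roch formula. The argument needs no uniformization theorem,
no results on line bundles over the affine Grassmannian, and no existence theorem for
stable bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected smooth projective curve of genus $g \geq 2$ over an algebraically
closed field $k$. A universal family of bundles on $X$ is itself a bundle, on the product
of $X$ with a moduli space, and so one may ask whether it is stable. For vector bundles
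of coprime rank and degree over $k = \CC$, Balaji, Brambila-Paz and Newstead \cite{BBN}
gave a positive answer by means of spectral curves. Biswas, Brambila-Paz and Newstead
\cite{BiBN} used Hecke transformations to treat the projective Poincar\'e bundle in all
ranks and degrees, for $k = \CC$ and $g \geq 3$.

Now let $k$ be arbitrary, let $G$ be an almost simple group over $k$, and let $\cM_G^d$
be the moduli stack of principal $G$--bundles on $X$ of type $d \in \pi_1(G)$. The
purpose of this note is to give a simpler proof of the following result of Biswas,
G\'omez and Hoffmann \cite[Theorem 2.2]{BGH}.

\begin{theorem*}
For every polarization of $X \times \cM_G^d$, the universal $G$--bundle is stable.
\end{theorem*}

A polarization is a positive combination of the degree along $X$ and the central charge
along $\cM_G^d$. As in \cite{BBN}, one proves a strict inequality for the former and a
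weak inequality for the latter. In \cite{BGH}, the strict inequality comes from the
existence of stable $G$--bundles of each type. The weak one is obtained by pulling back a
homomorphism of vector bundles to the affine Grassmannian. The uniformization theorem of
Drinfeld and Simpson \cite{DS} ensures that the pullback is nonzero. Results on the Picard
group, the sections of line bundles and the Schubert varieties of the affine Grassmannian
\cite{KNR,Fa} then give the required sign.

We work instead with the single line $\PP^1 \to \cM_G^d$ that defines the central charge.
A nonzero homomorphism may well vanish on this line. But an infinitesimal deformation of
one bundle on the line is just a change of a transition function, and the same change can
be made in all bundles on the line at once. A nonzero homomorphism cannot vanish on all
the resulting thickened lines, and this gives the weak inequality
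(Proposition \ref{prop:charge}). The strict inequality is a computation with first order
deformations (Proposition \ref{prop:degree}).

Two ideas are taken from \cite{BGH}: modifying a bundle at one point does not affect its
fibre at another, and a parabolic reduction yields a global homomorphism through exterior
powers and Hartogs' theorem. The line is a version of the Hecke curves of Narasimhan and
Ramanan \cite{NR}. Our thickening is an infinitesimal analogue of the standard technique
of moving a free rational curve \cite[II.3]{Ko}. It spares us the construction of Hecke
families through a general bundle, in general position with respect to a given subset of
codimension two, which is used in \cite{BiBN} and in the work of Wang and Wen \cite{WW}
on tangent sheaves. A different infinitesimal approach to the vanishing of sections of
line bundles of negative level appears in \cite[Corollary 7.5.9]{Ro}. Finally,
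Proposition \ref{prop:degree} is the tangent space form of the usual dimension count for
parabolic reductions; compare \cite[Proposition 3.25]{Hol} and \cite[Section 3]{BHH}.

Section \ref{sec:stack} recalls the definitions and contains the whole proof. In
Section \ref{sec:coarse} we pass to the coarse moduli space, in the same way as
\cite{BGH}.

\section{Stability on the stack} \label{sec:stack}

The group $G$ is smooth, connected and almost simple, and the characteristic of $k$ is
arbitrary. Points are $k$--points. The moduli stack of $G$--bundles on $X$ is a smooth
algebraic stack whose connected components are the $\cM_G^d$; see \cite{Ho}. We fix one
component $\cM = \cM_G^d$. Being smooth and connected, it is reduced and irreducible. Let
$\cE$ be the universal bundle on $X \times \cM$, and let $\cE_x$ be its restriction to
$\{x\} \times \cM$. We write $E(V)$ for the vector bundle associated with a principal
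bundle $E$ and a representation $V$.

The \emph{central charge} of a line bundle $\cL$ on $\cM$ is defined as
\begin{equation*}
  c(\cL) := \deg h^* \cL,
\end{equation*}
where $h: \PP^1 \to \cM$ is the following morphism, denoted $q_y^\delta \circ j_a$ in
\cite{BGH}. Choose a point $y \in X$, a formal coordinate $t$ at $y$, and a cocharacter
$\delta$ of $G$ representing $d$. Let $\varphi: \SL_2 \to G$ be the homomorphism given by
the highest root. For $(m_{ij}) \in \SL_2$, glue the trivial $G$--bundles on
$X \setminus \{y\}$ and on the formal disc at $y$ by
\begin{equation*}
  \delta(t) \cdot \varphi
  \begin{pmatrix} m_{11} & t^{-1} m_{12} \\ t\, m_{21} & m_{22} \end{pmatrix}.
\end{equation*}
Multiplying $(m_{ij})$ on the right by a lower triangular matrix only changes the
trivialization on the disc. So this family descends from $\SL_2$ to $\PP^1$, together
with its trivialization away from $y$. The result is a $G$--bundle $\cF$ on
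$X \times \PP^1$, and $h$ is its classifying morphism. All that we shall use about $h$ is
that
\begin{equation} \label{eq:trivial}
  \cF \text{ is trivial on } (X \setminus \{y\}) \times \PP^1 .
\end{equation}
In particular, we do not use that $c$ has finite kernel and cokernel.

A \emph{polarization} of $X \times \cM$ is a degree function on line bundles of the form
\begin{equation} \label{eq:polarization}
  \deg \cL = a \cdot \deg \big( \cL|_{X \times \{E\}} \big)
           + b \cdot c \big( \cL|_{\{x\} \times \cM} \big), \qquad a, b > 0.
\end{equation}
The points $E \in \cM$ and $x \in X$ can be chosen freely, since degrees are locally
constant in families of line bundles on a projective curve. An open substack is
\emph{big} if its complement has codimension $\geq 2$. On a smooth stack, a line bundle
given on a big open substack has a unique extension \cite[Lemma 7.3]{BH1}. The degree of
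a vector bundle on a big open substack is the degree of the extension of its determinant.

Let $P \subsetneq G$ be a parabolic subgroup, with Lie algebra $\fp \subset \fg$. Use a
Borel subgroup of $P$ to define the positive roots. The maximal parabolic subgroups
$P_1, \ldots, P_n$ containing $P$ correspond to fundamental weights
$\varpi_1, \ldots, \varpi_n$, and a character of $P$ is \emph{strictly dominant} if it is
a combination of these with positive coefficients. The bundle $\cE$ is \emph{stable} if
\begin{equation*}
  \deg \cE_P(\chi) < 0
\end{equation*}
for all such $P$, all reductions $\cE_P$ of $\cE$ to $P$ over big open substacks of
$X \times \cM$, and all strictly dominant characters $\chi$ of $P$. (It makes no
difference to require that $\chi$ be trivial on the centre of $G$, which is finite.)

\begin{proposition} \label{prop:charge}
Let $x \in X \setminus \{y\}$, let $V$ be a finite-dimensional representation of $G$, and
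let $\cL$ be a line bundle on $\cM$ with $c(\cL) < 0$. Then every homomorphism
$s: \cE_x(V) \to \cL$ is zero.
\end{proposition}

\begin{proof}
Fix a point $0 \in \PP^1$, and put $F := \cF|_{X \times \{0\}}$. Let $F'$ be a
deformation of $F$ over an Artinian local $k$--algebra $(A, \fm)$ with residue field $k$.
We first show that $s$ vanishes on the corresponding $A$--valued point of $\cM$. A
subscript $A$ denotes base change from $k$ to $A$.

Cover $X$ by the affine curves $U := X \setminus \{y\}$ and $U' := X \setminus \{x\}$.
The scheme of isomorphisms from $F_A$ to $F'$ is smooth over $X_A$, because $G$ is
smooth. Its given section modulo $\fm$ therefore lifts over $U_A$ and over $U'_A$. Thus
$F'$ is obtained by regluing the restrictions of $F_A$ to $U_A$ and $U'_A$ along an
automorphism $\gamma \equiv 1 \pmod{\fm}$ of $F_A$ over $(U \cap U')_A$.

By \eqref{eq:trivial}, we can identify $\cF|_{U \times \PP^1}$ with the pullback of
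$F|_U$, by an isomorphism which is the identity over $0$. Then $\gamma$ pulls back to an
automorphism of $\cF_A$ over $(U \cap U') \times \PP^1_A$. Reglue the restrictions of
$\cF_A$ to $U \times \PP^1_A$ and $U' \times \PP^1_A$ along it. The new bundle on
$X \times \PP^1_A$ equals $\cF$ modulo $\fm$, equals $F'$ over $0$, and is still trivial
on $U \times \PP^1_A$. Let
\begin{equation*}
  h': \PP^1_A \too \cM
\end{equation*}
be its classifying morphism. As $x \in U$, the vector bundle $h'^* \cE_x(V)$ is trivial,
so $h'^* s$ is a tuple of global sections of $h'^* \cL$. The powers of $\fm$ define a
finite filtration of $h'^* \cL$ with quotients
\begin{equation*}
  h^* \cL \otimes_k \fm^i/\fm^{i+1}.
\end{equation*}
These have no nonzero global sections, since $\deg h^* \cL < 0$. Hence $h'^* s = 0$.
Restricting to $0$, we see that $s$ vanishes on $F'$.

Now take a smooth morphism from a scheme $S$ to $\cM$ and a point $p \in S$ over $F$.
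Applying the above to $A = \cO_{S,p}/\fm_p^j$ for all $j \geq 1$, we find by Krull's
intersection theorem that the pullback of $s$ vanishes near $p$. So $s$ vanishes on a
nonempty open substack of $\cM$. As $\cM$ is reduced and irreducible, $s = 0$.
\end{proof}

\begin{proposition} \label{prop:degree}
Let $\cE_P$ be a reduction of $\cE$ to $P$ over $X \times \cW$, where
$\cW \subseteq \cM$ is open. Let $E_P$ be the induced reduction of a point $E \in \cW$.
Then
\begin{equation*}
  \deg E_P(\fg/\fp) \geq (g-1) \dim G/P.
\end{equation*}
\end{proposition}

\begin{proof}
Since $\cW$ is open, every first order deformation of $E$ is a morphism
$\Spec k[\varepsilon]/(\varepsilon^2) \to \cW$. Pulling back $\cE_P$ shows that it is
induced by a first order deformation of $E_P$. In other words, the first map in the exact
sequence
\begin{equation*}
  H^1(X, E_P(\fp)) \too H^1(X, E(\fg)) \too H^1(X, E_P(\fg/\fp)) \too 0
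\end{equation*}
is surjective. So $H^1(X, E_P(\fg/\fp)) = 0$, and Riemann--Roch gives the inequality.
\end{proof}

\begin{theorem} \label{thm:main}
If $g \geq 2$, then $\cE$ is stable for every polarization of $X \times \cM$.
\end{theorem}

\begin{proof}
Let $\cE_P$ be a reduction to a parabolic subgroup $P \subsetneq G$ over a big open
substack $\cU \subseteq X \times \cM$, and put $r := \dim G/P$. Because $X$ is a
projective curve, the complement of $\cU$ has closed image of codimension $\geq 1$ in
$\cM$. Hence $\cU$ contains $X \times \cW$ for some nonempty open $\cW \subseteq \cM$.

Let $\cL$ be the extension of $\det \cE_P(\fg/\fp)$ to $X \times \cM$. The quotient map
$\fg \to \fg/\fp$ gives a surjection $\cE(\bigwedge^r \fg) \to \cL$ over $\cU$. It
extends to a homomorphism over $X \times \cM$, by Hartogs' theorem on smooth charts. For
$x \neq y$, its restriction to $\{x\} \times \cM$ is nonzero, being surjective over
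$\{x\} \times \cW$. So the second term in \eqref{eq:polarization} is nonnegative by
Proposition \ref{prop:charge}. Bounding the first term by Proposition \ref{prop:degree},
we obtain
\begin{equation} \label{eq:bound}
  \deg \cE_P(\fg/\fp) \geq a (g-1) r > 0.
\end{equation}

The passage to characters is standard \cite[Lemma 2.1]{Ra}. Each maximal parabolic
subgroup $P_i \supseteq P$ acts on $\det(\fg/\fp_i)$ by a character $\chi_i$ which is a
negative multiple of $\varpi_i$. Inequality \eqref{eq:bound}, applied to the reduction to
$P_i$ induced by $\cE_P$, says that $\deg \cE_P(\chi_i) > 0$. A strictly dominant
character $\chi$ of $P$ is a combination of the $\chi_i$ with negative rational
coefficients, so $\deg \cE_P(\chi) < 0$.
\end{proof}

\begin{remark}
The same exterior power argument applies to a reduction $\cE_P$ of $\cE_x$ over a big
open substack of $\cM$. For $x \neq y$ it shows that $\det \cE_P(\fg/\fp)$ has
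nonnegative central charge. Since $c$ is known not to depend on $y$, this recovers the
semistability of every $\cE_x$, which is \cite[Proposition 2.1]{BGH}.
\end{remark}

\begin{remark}
For a semisimple group there is one line $h$, and one central charge, for each almost
simple factor. All these lines satisfy \eqref{eq:trivial}, so the proof covers this case
too.
\end{remark}

\section{Stability on the coarse moduli space} \label{sec:coarse}

Let $k = \CC$, let $Z$ be the centre of the almost simple group $G$, and put
$G^{\ad} := G/Z$. We exclude the case where $g = 2$ and $G^{\ad} \cong \PGL_2$. Let
$\cM^{\rs} \subset \cM$ be the open substack of regularly stable bundles, that is, of
stable bundles with automorphism group $Z$. It is a gerbe with band $Z$ over its coarse
moduli space $M^{\rs}$ \cite[Section 6]{BH1}, and $\cE/Z$ descends to the
\emph{Poincar\'e adjoint bundle} on $X \times M^{\rs}$.

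The substack $\cM^{\rs}$ is big. Indeed, bundles that are not stable come from
$P$--bundles $E_P$ with $\deg E_P(\fp) \geq 0$ for proper parabolic subgroups $P$. By
Riemann--Roch, these form stacks of dimension at most $(g-1) \dim P \leq \dim \cM - 2$.
Among stable bundles, the regularly stable ones have a complement of codimension
$\geq 2$, because $M^{\rs}$ is the smooth locus of the normal moduli space of semistable
bundles \cite[Corollary 3.4]{BH2}. Thus line bundles on $X \times M^{\rs}$ can be pulled
back and extended to $X \times \cM$, and \eqref{eq:polarization} defines the
polarizations of $X \times M^{\rs}$. We recover \cite[Corollary 3.2]{BGH}.

\begin{corollary}
For every polarization of $X \times M^{\rs}$, the Poincar\'e adjoint bundle is stable.
\end{corollary}

\begin{proof}
A reduction to a parabolic subgroup $P/Z \subsetneq G^{\ad}$ over a big open subset of
$X \times M^{\rs}$ pulls back to a reduction of $\cE$ to $P$ over a big open substack of
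$X \times \cM$. The associated line bundles have the same degrees by definition, so
Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
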